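# Reading a KP soliton off its contour plot: an elementary proof of the Kodama–Williams theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodama and Williams proved that a generic KP contour plot without X-crossings, coming from a point $A$ of the totally positive Grassmannian, is a reduced plabic graph whose regions form a cluster. They deduced that the plot determines $A$. We give short direct proofs. We recover $A$ by sweeping the plot once from top to bottom with the three-term Plücker relation. This uses only linear algebra and works in every irreducible positroid cell. Reducedness follows from the exterior angle sum of a polygon. We also solve the inverse problem for $t\ll0$, with X-crossings allowed, by linear algebra.

## 1. Statements and previous work

### Setting

We follow [KW11]. Let $A$ be a real $k\times n$ matrix of rank $k$, with columns $v_1,\dots,v_n$ and maximal minors $\Delta_I\ge0$. Call $I$ a *basis* if $\Delta_I>0$. As in [KW11], $A$ is always *irreducible*: every column is nonzero and lies in the span of the others. Write $\langle X\rangle$ for the span of the columns indexed by $X$, and $Si$ for $S\cup\{i\}$.

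Read indices cyclically, and let $\sigma(i)$ be the first $j$ after $i$ such that $v_i\in\langle i+1,\dots,j\rangle$. This is the index that replaces $i$ in the Grassmann necklace of $A$. So $\pi=\sigma^{-1}$ is the derangement that labels the positroid cell of $A$ in [KW11]. The cell is a *TP Schubert cell* if $\sigma$ has at most one descent. If $A$ is totally positive, then $\sigma(i)\equiv i+k$.

Fix known parameters $\kappa_1<\dots<\kappa_n$ such that, for each $2\le d\le k$, the sums of $d$ of them are distinct. Put
$$p_i=(\kappa_i,\kappa_i^2),\qquad p_I=\sum_{i\in I}p_i,\qquad K_I=\prod_{i<j\text{ in }I}(\kappa_j-\kappa_i).$$
The KP solution attached to $A$ is $2\partial_x^2\ln\sum_I e^{\ell_I}$, where $I$ runs over the bases and
$$\ell_I(z)=\ln(\Delta_IK_I)+p_I\cdot z+t\sum_{i\in I}\kappa_i^3,\qquad z=(x,y).\tag{1}$$
The *contour plot* at time $t$ is the set where $\max_I\ell_I$ is not locally affine. Each complementary region is convex, and is *labelled* by the basis that dominates there.

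An edge between regions $Si$ and $Sj$ is a *line-soliton of type* $\{i,j\}$. Any other edge is a *phase shift*, which [KW11] treats as part of an X-crossing. Thus a plot is **generic with no X-crossings** when all its edges are line-solitons and all its vertices are trivalent. (The remark in Section 4 shows that phase shifts must be excluded.)

The *soliton graph* of such a plot is its restriction to a large disk. A vertex is white if exactly one of its edges goes up, and black if exactly one goes down. The boundary vertex on the ray $R_i$ of Lemma 1 below is numbered $i$. A *trip* is a path that turns left at white vertices and right at black ones.

### Results

**Theorem 1.** *Let $t$ be arbitrary, and suppose that the contour plot is generic with no X-crossings.*

**(a)** *The plot and $t$ determine $A$ as a point of the Grassmannian.*

**(b)** *The soliton graph is a reduced plabic graph. The trip from $i$ ends at $\pi(i)$, and the regions to its left are those whose labels contain $i$. For a TP Schubert cell, the boundary vertices $1,\dots,n$ occur in counterclockwise order.*

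**(c)** *If $A$ is totally positive, the Plücker coordinates labelling the regions form a cluster of $Gr_{k,n}$.*

For other cells, the boundary numbering in (b) is allowed to be non-cyclic.

**Theorem 2.** *For every $A$ there is a $t_0$ such that, for $t<t_0$, the point $A$ can be reconstructed from the contour plot and $t$. X-crossings are allowed.*

### Previous proofs

Kodama and Williams stated (a) and (c) for totally positive $A$, (b) for TP Schubert cells, and Theorem 2 in [KW11]. Their proofs are in [KW14]. Their route to (a) has four stages.

1. Soliton graphs have a local "resonance property".
2. Resonance characterizes reduced plabic graphs, by an analysis of local moves. See also [FWZ, §7.11].
3. Reduced graphs give alternating strand diagrams [P], whose labels are clusters by Scott's theorem [S].
4. The cluster structure expresses every Plücker coordinate in terms of one cluster.

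The cluster algebra can now be replaced by the twist theorem of Muller and Speyer [MuS], which also requires reducedness. The known proof of Theorem 2 constructs the plot from a Le-diagram and then applies Talaska's inversion formulas [T]. Later work relates asymptotic plots to zonotopal tilings [GPW] and extends the Kodama–Williams method to other equations [NHPR].

### What is new

- Our proof of (a) omits all four stages and is self-contained. It applies to every irreducible cell at every time, an extension I have not seen stated elsewhere.
- Our proof of (b) reads the strand conditions directly from the plane geometry, without resonance or an analysis of moves.
- Our proof of Theorem 2 is self-contained and uses no Le-diagrams or network parametrizations.

We quote two results, both only in Section 4. Postnikov's criterion translates the strand conditions into the term "reduced". Scott's theorem supplies the cluster structure to which (c) refers. The constructions of particular soliton graphs in [KW11], from Le-diagrams and triangulations, are neither used nor reproved.

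Several ingredients have precedents. Lemma 1 is known [BC, CK, KW14], and we include a short proof. The linear forms in Section 3 are an instance of the vector-relation configurations of [AGPR]. Those on the rays are, up to scale, the columns of a twist of $A$ [MaS, MuS]. The observation here is that the height function of the plot solves these relations recursively. Winding arguments related to Section 4 occur for dimer models in [G].

## 2. Rays and vertices

We use the greedy algorithm in the following standard form. Give each column a real weight.

> **(G)** If the weights are distinct, there is a unique heaviest basis. It consists of the columns that are not in the span of heavier ones.
>
> Suppose instead that the only tie is between $i$ and $j$, and let $W$ be the span of the columns heavier than these two. The heaviest bases arise by breaking the tie either way. The two results differ exactly when $v_i$ and $v_j$ are nonzero and proportional modulo $W$. In that case they are $Si$ and $Sj$, with $W\subseteq\langle S\rangle$.

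For $i\ne j$, let $(i,j)$ denote the cyclic interval $\{i+1,\dots,j-1\}$, and put
$$u_{ij}=\operatorname{sgn}(j-i)\,(\kappa_i+\kappa_j,\,-1)=-u_{ji}.$$
By (1), an edge of type $\{i,j\}$ is parallel to $u_{ij}$, so it is never horizontal. The label containing the smaller of $i,j$ lies on the side of smaller $x$.

**Lemma 1.** *The plot has exactly $n$ rays $R_1,\dots,R_n$. The ray $R_i$ has direction $u_{i\sigma(i)}$, so it points up exactly when $\sigma(i)<i$. It separates regions $S_i\cup\{i\}$ and $S_i\cup\{\sigma(i)\}$, where $v_m\in\langle S_i\rangle$ for all $m\in(i,\sigma(i))$.*

*Proof.* Given a direction $u$, give column $m$ the weight $p_m\cdot u$. Far out in direction $u$, only the heaviest bases can dominate. So there is no ray in direction $u$ if the heaviest basis is unique, and exactly one if there are two.

Ties occur only in the directions $u_{ij}$, and by genericity only $i$ and $j$ tie there. Up to a common constant, the weights are then
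$$-\operatorname{sgn}(j-i)(\kappa_m-\kappa_i)(\kappa_m-\kappa_j).$$
The heavier columns are therefore those in $(i,j)$. By (G), there is a ray exactly when $v_i$ and $v_j$ are nonzero and proportional modulo the span of these columns. This says that $j=\sigma(i)$. The last assertion is also part of (G). ∎

For $k=1$ the genericity assumption is empty, but it is not needed. The regions are $\{1\},\dots,\{n\}$, all unbounded, in counterclockwise order from the left. So Lemma 1 holds and every label is evident from the plot. For $n=2$ the plot is a line, whose two ends count as rays.

**Lemma 2.** *Where three line-solitons meet at a trivalent vertex, there are $a<b<c$ such that one of the following holds.*

- *The vertex is white and the adjacent labels are $Sa,Sb,Sc$.*
- *The vertex is black and the adjacent labels are $Qab,Qac,Qbc$. Its downward edge separates $Qab$ from $Qbc$.*

*Proof.* Three sets that differ pairwise by one exchange have one of these two forms. The edges at the vertex point along the outer normals of the triangle formed by the three points $p_I$.

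In the first case this triangle is a translate of $p_ap_bp_c$. Since the parabola is convex, the normal to $p_ap_c$ points up and the other two point down. In the second case the triangle is a translate of the negative of $p_ap_bp_c$, so the directions are reversed. ∎

## 3. Reconstruction: proof of Theorem 1(a)

**Step 1: read the labels and their minors.** The slope of an edge gives its type, so we know how the label changes across every edge. Each index $i$ is exchanged across $R_i$. Hence we know which labels contain $i$, and so we know all the labels.

On the edge between $I$ and $J$ we have $\ell_I=\ell_J$, which gives $\Delta_I/\Delta_J$ by (1). Rescale a row of $A$ so that one chosen region has minor $1$. Then $\Delta_I$ is known for every region $I$.

**Step 2: attach a linear form to each edge.** To an edge $e$ between $Si$ and $Sj$, attach the form
$$\varphi_e(w)=\det(v_S,w),\qquad w\in\mathbb R^k,$$
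where $v_S$ lists the columns of $S$ in increasing order. Write $\varphi_i$ for the form on $R_i$. By Lemma 1,
$$\varphi_i(v_i)=\pm\Delta_{S_i\cup\{i\}}\ne0,\qquad \varphi_i(v_m)=0\quad\text{for }m\in(i,\sigma(i)).\tag{2}$$
Here and below, $\pm$ is a known sign that comes from sorting indices.

For each $l$, put
$$B_l=\{l\}\cup\{i:\ l\in(i,\sigma(i))\}.$$
An index $i\neq l$ lies in $B_l$ exactly when $v_i\notin\langle i+1,\dots,l\rangle$. So $B_l$ is the greedy basis for the cyclic order $l,l-1,l-2,\dots$, and it has $k$ elements. In this order, (2) shows that the matrix $(\varphi_i(v_m))_{i,m\in B_l}$ is triangular with nonzero diagonal. Thus
$$\{\varphi_i:i\in B_l\}\text{ is a basis of }(\mathbb R^k)^*\text{ for every }l.\tag{3}$$
In particular, $B_n=\{i:\sigma(i)<i\}$ indexes the upward rays. We use their forms as coordinates on $\mathbb R^k$.

**Step 3: sweep downward.** We compute every $\varphi_e$ in these coordinates, visiting the vertices in order of decreasing height. On reaching a vertex, we already know the forms on the edges above it.

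At a white vertex the three forms are equal, by Lemma 2.

At a black vertex, put $\psi_m(w)=\det(v_Q,v_m,w)$. By Lemma 2, the upper edges carry $\pm\psi_a$ and $\pm\psi_c$, and the lower edge carries $\pm\psi_b$. The three-term Plücker relation says
$$\psi_a(v_c)\,\psi_b=\psi_b(v_c)\,\psi_a+\psi_a(v_b)\,\psi_c.$$
Its coefficients are $\pm\Delta_{Qac}$, $\pm\Delta_{Qbc}$ and $\pm\Delta_{Qab}$. These are the minors of the three adjacent regions, so they are known and nonzero. This gives the form on the lower edge.

**Step 4: solve for the columns.** We now know $\varphi_1,\dots,\varphi_n$. For each $l$, equation (2) gives $\varphi_i(v_l)$ for every $i\in B_l$. By (3), these $k$ values determine $v_l$. We have found all the columns of $A$ in one coordinate system, that is, $A$ up to row operations. ∎

**Example.** Take a totally positive point of $Gr_{2,4}$ whose plot has regions $12,23,34,14,13$. Put $\psi_m=\det(v_m,\cdot)$. The upward rays carry $\psi_1$ and $\psi_4$. The two black vertices give, in turn,
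$$\psi_3=\frac{\Delta_{34}\psi_1+\Delta_{13}\psi_4}{\Delta_{14}},\qquad \psi_2=\frac{\Delta_{23}\psi_1+\Delta_{12}\psi_3}{\Delta_{13}}.$$
Then $v_l$ is the solution of $\psi_l(v_l)=0$ and $\psi_{l+1}(v_l)=\pm\Delta_{\{l,l+1\}}$.

## 4. Trips: proof of Theorem 1(b) and (c)

We quote two facts about abstract plabic graphs.

- **Postnikov's criterion** [P, Theorem 13.2]. A plabic graph without internal leaves or isolated components is reduced if it has no closed trip, no trip that uses an edge twice, and no two trips that pass through two common edges in the same order. (Conditions of this kind are often taken as the definition of reducedness.)
- **Scott's theorem** [S]. Take a reduced plabic graph with cyclically numbered boundary and trip permutation $i\mapsto i-k$. Label each face by the starting points of the $k$ trips that have it on their left. The corresponding Plücker coordinates form a cluster of $Gr_{k,n}$.

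**Each trip is a monotone path.** Let $U_i$ be the union of the closed regions whose labels contain $i$. Its boundary consists of the edges whose type contains $i$. Orient these edges with $U_i$ on the left, so that an edge of type $\{i,j\}$ has direction $-u_{ij}$.

By Lemma 2, each vertex meets either none or two of these edges. At a white vertex on the boundary, $U_i$ occupies one of the three convex sectors, so the boundary turns left. At a black vertex it occupies two, so the boundary turns right. Thus each boundary component is a trip. Moreover,
$$(1,2\kappa_i)\cdot u_{ij}=|\kappa_j-\kappa_i|>0.\tag{4}$$
So $x+2\kappa_iy$ strictly decreases along each component, and no component is closed.

Only the rays $R_i$ and $R_{\pi(i)}$ have a type containing $i$. Therefore the boundary of $U_i$ is a single simple path $T_i$, which enters along $R_i$ and leaves along $R_{\pi(i)}$. This proves the claims about the trip permutation and the labels.

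An edge of type $\{i,j\}$ is traversed by $T_i$ and $T_j$ in opposite directions. So there are no other trips and no isolated components.

**Two trips meet their common edges in opposite orders.** Suppose that this fails for $T_i$ and $T_j$. Then there are common edges $e,e'$, consecutive among the common edges along $T_i$, such that both trips visit $e$ before $e'$. Choose interior points $z\in e$ and $z'\in e'$. Follow $T_i$ from $z$ to $z'$, and return backward along $T_j$.

This closed polygon is simple. Indeed, two trips that share a trivalent vertex share an edge there, and our two arcs use opposite halves of $e$ and of $e'$. The polygon has no corner at $z$ or $z'$, because $T_i$ and $T_j$ run in opposite directions there.

By (4), all directions of $T_i$ lie in one open half-plane. So the signed turning angles along its arc add up to the angle between its first and last directions. Both directions are $-u_{ij}$, so the sum is $0$. The same holds for the arc of $T_j$.

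The exterior angles of the polygon therefore add up to $0$. But for a simple polygon they add up to $\pm2\pi$. This contradiction shows that the graph is reduced.

**The boundary order.** Suppose that the derangement $\sigma$ has its only descent at $d$. Then $\sigma(i)>i$ for $i\le d$, and $\sigma(i)<i$ for $i>d$. On each of these two ranges, $\kappa_i+\kappa_{\sigma(i)}$ increases with $i$.

By Lemma 1, $R_1,\dots,R_d$ are the downward rays from left to right, and $R_{d+1},\dots,R_n$ are the upward rays from right to left. This completes (b).

For totally positive $A$ we have $\pi(i)\equiv i-k$, so (c) follows from (b) and Scott's theorem. ∎

**Remark.** Part (c) would be false if phase shifts were allowed. Take any totally positive point of $Gr_{2,4}$, and solve the linear equations $\ell_{12}=\ell_{34}$, $\ell_{14}=\ell_{23}$, $\ell_{13}=\ell_{24}$ for $(x,y,t)$. The Plücker relations for $\Delta$ and $K$ show that the last pair strictly dominates there. So at that time regions $13$ and $24$ share an edge. All six labels occur, whereas a cluster has five.

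## 5. Large negative time: proof of Theorem 2

For $k=1$ every minor labels a known region, so assume $k\ge2$.

**What the plot shows.** Give column $m$ the weight
$$w_m(z)=\kappa_mx+\kappa_m^2y-\kappa_m^3.$$
The lines $w_i=w_j$ are distinct. They cut the plane into chambers, and each chamber has a greedy basis. For $t<0$,
$$\ell_I(|t|z)=|t|\sum_{m\in I}w_m(z)+\ln(\Delta_IK_I).$$

Fix a point in each chamber, and join the points of adjacent chambers by segments. Each segment crosses just one line $w_i=w_j$. By (G), the only heaviest bases along it are the greedy bases $I,J$ at its ends. Dilate the segment by $|t|$. By compactness, once $t$ is sufficiently negative, only $I$ and $J$ dominate on the dilated segment, each at its own end.

The dilated segment therefore misses the plot if $I=J$. Otherwise it crosses the plot once, the bases differ by the known exchange of $i$ and $j$, and the crossing point gives $\Delta_I/\Delta_J$.

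Each index is heaviest in some chamber and lightest in another, because the $p_m$ are in convex position. By irreducibility it belongs to the first greedy basis and not to the second, so it is exchanged somewhere. As in Step 1 of Section 3, the plot thus determines the greedy basis of every chamber and the ratios of their minors.

**Recovering the columns.** Put $A$ in reduced row echelon form. Its pivots form the greedy basis at $x\ll0$, so the pivot columns are known. Let $j$ be a non-pivot, and suppose that $v_1,\dots,v_{j-1}$ are known. We obtain one congruence for $v_j$ from each pivot $i<j$.

Fix such an $i$, and put
$$P_b=\{1,\dots,i-1\}\cup\{b,\dots,j-1\}\qquad(i\le b\le j),$$
where the second set is empty for $b=j$. Then $v_i\in\langle P_i\rangle$ and $v_i\notin\langle P_j\rangle$. Let $c$ be the largest index with $v_i\in\langle P_c\rangle$, and put $W_i=\langle P_{c+1}\rangle$. This subspace is known. The vectors $v_i$ and $v_c$ are nonzero and proportional modulo $W_i$.

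*Claim. There is a scalar $\lambda_i$, determined by the plot, such that*
$$v_j\equiv\lambda_iv_i\pmod{W_i}.\tag{5}$$

Suppose that no such scalar exists. Choose a basis of $W_i$ from $P_{c+1}$ and add $i$. Extend this to a basis of $\langle1,\dots,j-1\rangle$ using indices strictly between $i$ and $c$, and then to a basis $J$ of $\mathbb R^k$.

Since $j$ is not a pivot and (5) fails, the expansion of $v_j$ in $J$ involves some $m$ with $i<m<c$. Write $J=Qim$. Then $\Delta_{Qim}>0$ and $\Delta_{Qij}>0$. Since $v_c$ is a nonzero multiple of $v_i$ modulo $\langle Q\rangle$, we also have $\Delta_{Qcj}>0$ and $\Delta_{Qic}=0$. The Plücker relation for $i<m<c<j$ gives the contradiction
$$0=\Delta_{Qic}\Delta_{Qmj}=\Delta_{Qim}\Delta_{Qcj}+\Delta_{Qij}\Delta_{Qmc}>0.$$

To find $\lambda_i$, take $\beta$ with $\kappa_c<\beta<\kappa_{c+1}$, and define $z=(x,y)$ by
$$x\kappa+y\kappa^2-\kappa^3=-(\kappa-\kappa_i)(\kappa-\beta)(\kappa-\kappa_j)+\text{constant}.$$
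As $\beta$ varies, $z$ moves along the line $w_i=w_j$, so we may assume that this is the only tie. The columns heavier than $i$ and $j$ are exactly those in $P_{c+1}$.

By (G), the two chambers next to $z$ have the same greedy basis exactly when $\lambda_i=0$. Otherwise their bases are $Si$ and $Sj$ with $W_i\subseteq\langle S\rangle$, and $\lambda_i=\pm\Delta_{Sj}/\Delta_{Si}$. This proves the claim.

Finally, the congruences (5) have only one solution in $\langle1,\dots,j-1\rangle$. The difference of two solutions is a combination of pivot columns before $j$, and it lies in every $W_i$. If it were nonzero, let $i$ be the largest pivot occurring in it. Since $W_i$ contains $v_1,\dots,v_{i-1}$, we would get $v_i\in W_i$, which is false. So $v_j$ is determined, and induction recovers $A$. ∎
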